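\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\mathrm{Int}}
\begin{document}

\title{Exact Avalanche Exponents in the Weakly Driven Frenkel-Kontorova Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A damped harmonic chain in a periodic, piecewise parabolic potential is
pulled infinitely slowly at one end. Simulations by Elmer indicated that
this system shows self-organized criticality (SOC). Here SOC is proved for
the full equations of motion, inertia included. The proof applies to an
open set of parameters with strong pinning and slightly less than critical
damping, and this set does not depend on the number $N$ of particles.
From exponentially many initial states, among them the unstressed chain,
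the system reaches one and the same cycle of $N$ avalanches. The fraction
of avalanches of length at least $\ell$ lies between $1/\ell$ and $2/\ell$
for all $1\le\ell\le N$. The cumulative distributions of displacement and
released energy have the exponent $1/2$. The mean stress tends to the value
at which an avalanche can just cross the chain. If $N$ is a power of two,
the pulling force has a $1/f$ spectrum. The mechanism is a small inertial
overshoot which makes a wave of hops repeat itself on a shrinking interval.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Bak, Tang, and Wiesenfeld \cite{btw} proposed that slowly driven
dissipative systems can move by themselves into a state with avalanches on
all scales. Elmer \cite{e94} looked for this self-organized criticality
(SOC) in a mechanical system without disorder or noise, the
Frenkel-Kontorova (FK) chain
\begin{equation}
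 \ddot x_i+g\dot x_i=x_{i+1}-2x_i+x_{i-1}-b\,[2(x_i\bmod 1)-1],
 \qquad i=1,\dots,N.
 \label{eqm}
\end{equation}
The right end is free, $x_{N+1}=x_N-a$, and $x_0$ is increased infinitely
slowly. The external potential consists of parabolic wells with cusps at
the integers.

An avalanche is measured by its length $L$ (the largest index of a particle
that changes its well), its strength $S=\sum_i|x_i^{after}-x_i^{before}|$,
and the drop $\Delta E$ of the potential energy. Elmer found cumulative
distributions with an exponent near $1$ for $L$ and near $1/2$ for $S$ and
$\Delta E$. The pulling force $F=x_0-x_1-a$ had a power spectrum with an
exponent between $1$ and $2$, the lower value belonging to stronger
damping. The energy grew like $N^3$, and the mean stress settled at the
threshold for propagation. These findings were numerical.

The closest analytical result is also due to Elmer \cite{e97}. It concerns
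the train model \cite{train}, in which dry friction replaces the periodic
potential. In simulations of the overdamped train model he found
avalanches ordered in a binary tree, with exponents $1$ and $1/2$ and
log-periodic corrections. He derived these values exactly for a nonlocal
cellular automaton which approximates that model, and he expected similar
behavior in other pinned systems with inertia. The binary tree and the two
exponents are therefore not new in themselves. What has been missing, as
far as we know, is a derivation of them from equations of motion.

Kaspar and Mungan \cite{km} solved a strong-pinning truncation of an
overdamped, uniformly driven chain with the same wells and random phases.
Their simulations show that the untruncated chain departs from this
solution when it is long enough. Thus an expansion in $1/b$ need not give
the exponents for $N\to\infty$, even if $b$ is large. For a stochastic
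automaton, activated random walk, Hoffman et al.\ \cite{arw} proved that
the stationary density is critical and that the avalanche distribution has
a power-law lower bound. Stress overshoots have been studied as a
substitute for inertia by Schwarz and Fisher \cite{sf}.

In this paper Eq.~(\ref{eqm}) is treated without approximation and for all
$N$ at once. Following Ref.~\cite{e94} we describe a stationary state by
its well numbers $n_i=\Int(x_i)$ and its $f$ symbols
$f_i=n_{i+1}-2n_i+n_{i-1}$, where $n_{N+1}=n_N-\Int(a)$. Put
\[
 f_c=\Int(b),\qquad \theta=b-f_c,\qquad \alpha=a-\Int(a).
\]
We consider the parameters
\begin{equation}
 b>b_0,\quad \delta^4<\theta<2\delta^4,\quad 0\le\alpha<\delta^5,\quad
 \delta<2b\,\exp\Big(-\frac{\pi g}{\sqrt{8b+8-g^2}}\Big)<2\delta .
 \label{par}
\end{equation}
The exponential is the relative overshoot of one particle between fixed
neighbors. The last condition defines an interval of damping constants
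with $g=\sqrt{8b}\,[1-(\pi^2/2+o(1))/\ln^2b]$.

\begin{theorem}
There are constants $\delta>0$ and $b_0$ such that the following holds for
all parameters \eqref{par}, all $N\ge2$, and every stationary initial state
with $0\le f_i\le f_c$ for $i=2,\dots,N$.

(i) After exactly $\sum_{i\ge2}(i-1)(f_c-f_i)$ avalanches the state
$f_2=\dots=f_N=f_c$ is reached. From then on a cycle of $N$ avalanches is
repeated, and each cycle shifts the chain by $N$.

(ii) Let $\mathcal P$ denote the relative frequency in this cycle. For
integers $1\le\ell\le N$ and for $1\le s\le N^2/12$,
\begin{equation}
 \frac1\ell\le\mathcal P(L\ge\ell)\le\frac2\ell,\qquad
 \frac1{4\sqrt s}\le\mathcal P(S\ge s)\le\frac2{\sqrt s}.
 \label{laws}
\end{equation}
The bounds for $S$ also hold for $\Delta E/b$.

(iii) Among the admitted states, only the one with $f_2=\dots=f_N=f_c$ lets
an avalanche reach the free end. On the cycle the mean stress is
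$F/N=f_c+O(N^{-1}\ln N)$, and $E_{pot}/N^3\to f_c^2/6$ for $N\to\infty$.

(iv) Let $N=2^k$ and
$\hat F(\lambda)=N^{-1}\int_0^NF\,e^{-2\pi i\lambda x_0}dx_0$ for
$\lambda\in\mathbb Z/N$, taken on the cycle. Then for $l=1,\dots,k$
\begin{equation}
 0.1\le\sum_{2^{-l}\le\lambda<2^{1-l}}|\hat F(\lambda)|^2\le0.13 .
 \label{oct}
\end{equation}
\end{theorem}

Comparable power in every octave is what is meant by $1/f$ noise. The
admitted initial states include the state $f_i=0$ used in Ref.~\cite{e94}.

Section~\ref{s2} collects the facts needed about stationary states.
Section~\ref{s3} states the exact outcome of one avalanche. The theorem is
deduced from it in Secs.~\ref{s4} and \ref{s5}. The outcome itself is proved
in Secs.~\ref{s6} and \ref{s7}. The last section discusses the scope of
the result.

Throughout, $\delta$ is first chosen small and then $b$ large. The positive
constants $C$, $c$ and those in $O(\cdot)$ are absolute unless they carry
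the index $\delta$. The symbol $o(1)$ refers to $b\to\infty$ at fixed
$\delta$. All estimates are uniform in $N$ and in the state. A statement in
square brackets, such as $[i=N]$, stands for $1$ if it is true and for $0$
otherwise.

\section{Stationary states}\label{s2}

Let $\eps=1/(2b)$ and $\kappa=1/(1+2\eps)$. Let $J$ be the $N\times N$
matrix with $J_{i,i\pm1}=1$, $J_{NN}=1$, and all other entries zero. Then
$\Delta=J-2$ is the lattice Laplacian with a fixed left end and a free
right end. The matrix
\begin{equation}
 \Gamma=(1-\eps\Delta)^{-1}=\sum_{k\ge0}\kappa^{k+1}\eps^kJ^k
 \label{Gam}
\end{equation}
has positive entries and row sums at most one.

We use the distance $w_i=n_i+1-x_i$ of a particle from the next cusp, and
we call $H_i=f_c-f_i$ the number of \emph{holes} at site $i\ge2$. The
stationary form of Eq.~(\ref{eqm}) is
\begin{equation}
 (1-\eps\Delta)w=\eps\sigma,\qquad
 \sigma_i=\theta+H_i+\alpha\,[i=N]\quad(i\ge2),
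 \label{stat}
\end{equation}
with $\sigma_1=b-x_0+2n_1-n_2+1$. If the well numbers are raised by a
vector $\nu$, then $\sigma$ changes by $-\Delta\nu$.

Assume $0\le H_i\le f_c$ for all $i\ge2$. The rows $i\ge2$ of
(\ref{stat}) read $w_i=\kappa\eps\,(\sigma_i+(Jw)_i)$. By the maximum
principle, $w_1\ge0$ implies $w_i\ge\kappa\eps\sigma_i>0$ for $i\ge2$. An
increase of $x_0$ lowers every $w_i$. Hence particle 1 is always the first
to arrive at a cusp.

We call the state with $w_1=0$ an \emph{edge state}. Up to an integer shift
it is determined by $H=(H_2,\dots,H_N)$, and every $H$ in the above range
occurs. In an edge state $\sigma_1=-w_2$, and
\begin{equation}
 \kappa\eps\sigma_i\le w_i\le\tfrac12+\eps\quad(i\ge2),\qquad
 w_i=O(\eps)\quad\text{if }H_i\le2 .
 \label{wb}
\end{equation}

\section{Driving and relaxing}\label{s3}

As in Ref.~\cite{e94}, infinitely slow driving means that two steps
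alternate.
\begin{description}
\item[Driving step:] $x_0$ is increased adiabatically until the edge state
is reached.
\item[Relaxing step:] $x_0$ is held fixed. Particle 1, at rest on the cusp,
is assigned to the next well, and Eq.~(\ref{eqm}) is solved for all later
times.
\end{description}

Given an edge state, let $p$ be the first site with $H_p>0$. If there is no
hole, put $p=2N+1$. Define
\begin{equation}
 u_i=\max\{0,\min(i,p-i)\}\quad(1\le i\le N),\qquad P=\lfloor p/2\rfloor .
 \label{tent}
\end{equation}

\begin{proposition}
Assume \eqref{par} and $0\le H_i\le f_c$. In the relaxing step particle $i$
crosses exactly $u_i$ cusps, all in the forward direction. The chain then
converges to a stationary state with $0<w_i<1$ for all $i$.
\end{proposition}

The reason is as follows. A particle without a hole sits at a distance of
about $\eps\theta$ from its cusp, so a wave of hops runs from site 1 to
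site $p-1$. Each particle of the wave overshoots its new equilibrium by an
amount of order $\eps\delta$. If both neighbors have hopped too, the next
cusp is again only $\eps\theta$ away, and the particle hops once more. The
two outermost particles are about $\eps$ away and stop. Thus the wave is
repeated on an interval which loses one site at each end, much like the
waves of topplings in a sandpile \cite{ikp,km}. The work lies in showing
that small errors do not accumulate over arbitrarily many waves.

Since $H$ changes by $-\Delta u$, the proposition gives the following rule.
\begin{quote}
\emph{The first hole, at $p$, is replaced by two holes at
$\lfloor p/2\rfloor$ and $\lceil p/2\rceil$. Holes put on site 1 are
discarded. If there is no hole, one is created at $N$.}
\end{quote}
New holes are put only on empty sites. Therefore $0\le H_i\le f_c$ is
preserved, and the proposition applies to all later avalanches.

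\section{The SOC attractor}\label{s4}

As long as a hole exists, the rule lowers $\sum_{i\ge2}(i-1)H_i$ by exactly
one. This gives the number of avalanches needed to reach $H=0$. The next
avalanche has $L=N$ and creates a hole at $N$, which takes another $N-1$
avalanches to remove. Particle 1 advances by one well in every avalanche,
so the edge state $H=0$ reappears shifted by $N$. This proves part (i).

These $N-1$ avalanches are the inner nodes of a binary tree. The root
has the label $N$, a label $p\ge2$ has the children $\lfloor p/2\rfloor$
and $\lceil p/2\rceil$, and the leaves have the label $1$. The tree is
traversed depth first, because the first hole is always treated first.
Hence on the cycle $H_i\le2$, and the total number of holes $|H|$ is at
most $\lceil\log_2N\rceil+1$.

The net spring force on particle $j$ in a stationary state is
$b-w_j/\eps$. We sum it over $j\ge i$ and use (\ref{stat}). In an edge
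state of the cycle this gives the tensions
\[
 x_{i-1}-x_i-a=f_c\,(N-i+1)+O(\ln N),
\]
and for $i=1$, exactly,
\begin{equation}
 F=Nf_c+\theta-\alpha-|H|+w_2 .
 \label{F}
\end{equation}
An avalanche changes each tension by $O(1)$ only. The energy in the external
potential is at most $bN/4$. The limits in part (iii) follow. The first
statement of (iii) holds because $L=p-1<N$ whenever a hole is present.

\section{Avalanche statistics and the pulling force}\label{s5}

\emph{Length.} The avalanches with $L\ge\ell$ are the spanning one and the
nodes with label $p>\ell$. Their number equals the number of pieces
obtained when $N$ is split by the rule until all pieces are at most $\ell$.
Each piece lies between $\lceil\ell/2\rceil$ and $\ell$, and the pieces add
up to $N$. So their number lies between $N/\ell$ and $2N/\ell$, which is the
first part of (\ref{laws}).

For $N=2^k$ we get $\mathcal P(L\ge\ell)=2^{-\lfloor\log_2\ell\rfloor}$.
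This is the staircase known from Ref.~\cite{e97}, and it shows that the
constants $1$ and $2$ cannot be improved.

\emph{Strength.} The number of hops $M=\sum_iu_i$ is $\lfloor p^2/4\rfloor$
for $p\le N$ and $N(N+1)/2$ for the spanning avalanche. For an integer
$1\le s\le N^2/4$, the condition $M\ge s$ is therefore equivalent to
$L\ge\lceil2\sqrt s\,\rceil-1$. This bound on $L$ lies between $\sqrt s$ and
$2\sqrt s$, so
\begin{equation}
 \frac1{2\sqrt s}\le\mathcal P(M\ge s)\le\frac2{\sqrt s}.
 \label{Mlaw}
\end{equation}

Let $w^0$ and $w^\infty$ be the values of $w$ before and after the
avalanche. The displacement is $y=\Gamma u$, and
$w^\infty=w^0+u-y=w^0-\eps\Gamma\Delta u$. Summing $(1-\eps\Delta)y=u$
gives $S=M-\eps y_1$, where $0<y_1<1$.

For fixed well numbers the energy is quadratic with Hessian
$2b(1-\eps\Delta)$. Replacing $n$ by $n+u$ at fixed positions raises it by
$b\sum_iu_i(u_i-1+2w_i^0)$. The subsequent minimization lowers it by
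$b\sum_iu_iy_i$. Hence
\[
 \Delta E=b\sum_iu_i\,(1-w_i^0-w_i^\infty)=bM\,(1-O(\eps)).
\]
Thus $S$ and $\Delta E/b$ lie between $M/2$ and $M$. Applying (\ref{Mlaw})
to $\lceil s\rceil$ and to $\lceil2s\rceil\le3s$ completes part (ii).

\emph{Pulling force.} Let $N=2^k$. In an edge state $x_0=F+a+n_1+1$. By
(\ref{F}), the $j$th avalanche after a spanning one starts at
\[
 x_0=\text{const}+j-|H|+O(\eps).
\]
The quantity $j-|H|$ increases by $2$ after a node $p=2$ and is unchanged
after all other avalanches.

Let $X$ denote $x_0$ measured from the start of a spanning avalanche. Up to
errors $O(\eps)$ in position, a node with label $2^l$ then occurs at every
multiple of $2^l$, and a spanning avalanche at every multiple of $N$.
Each avalanche raises $n_1$ by one, and between avalanches
$F=x_0-n_1-1-a+O(\eps)$. Up to a constant, $F$ is therefore approximated by
\begin{equation}
 F_0(X)=\{X/N\}+\sum_{l=1}^k\{X/2^l\},
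 \label{F0}
\end{equation}
where braces denote fractional parts.

The error is $O(\eps)$ except on intervals of length $O(\eps)$ around the
even integers. There it is bounded by the number of avalanches at that
integer, plus $O(\eps)$. This number has mean square $O(1)$. So the root
mean square of the error is $O(\sqrt\eps)$.

At $\lambda=m/2^j$, with $m$ odd and $1\le j\le k$, the Fourier
coefficient of $F_0$ is
\[
 \frac{i}{2\pi\lambda}\Big(2^{-k}+\sum_{l=j}^k2^{-l}\Big)=\frac i{\pi m}.
\]
Every odd $m<2^{k-l+1}$ occurs exactly once in the octave
$2^{-l}\le\lambda<2^{1-l}$, and no other $m$ occurs. The power of $F_0$ in
this octave lies between $1/\pi^2$ and $1/8$. Bessel's inequality for the
error now gives part (iv). Sums of equal contributions with geometrically
growing periods are a familiar source of $1/f$ noise \cite{voss,mtz}.

\section{Dynamics of a single avalanche}\label{s6}

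It remains to prove the proposition. We use the standard method for
piecewise linear chains \cite{ac}: prescribe the hops, solve the resulting
linear equation, and check self-consistency. In this section we find hopping
times at which the particles are indeed on the cusps. In Sec.~\ref{s7} we
show that no cusp is touched at any other time.

\subsection{Linear response}

Measure time in units of $(2b)^{-1/2}$ and put $\gamma=g/\sqrt{8b}$. Let
$\nu_i(t)$ be the number of hops of particle $i$ up to time $t$. The
displacement $y$ from the edge state obeys
\begin{equation}
 \ddot y+2\gamma\dot y+y-\eps\Delta y=\nu(t),\qquad y(0)=\dot y(0)=0,
 \label{lin}
\end{equation}
and $w=w^0+\nu-y$. Define
\[
 \Omega=\sqrt{1+2\eps-\gamma^2},\qquad
 \phi(s)=e^{-\gamma s}\,\frac{\sin\Omega s}{\Omega}.
\]
Let $G_0(s)=\phi(s)\,[s\ge0]$, and let $G_k$ be its $(k+1)$-fold
convolution power. For all real $s$ put
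\[
 \Phi_k(s)=\int_{-\infty}^sG_k,\qquad
 \Psi_k(s)=\int_s^\infty G_k=\kappa^{k+1}-\Phi_k(s),\qquad R=\Phi_1 .
\]
If the $l$th hop of particle $j$ takes place at $t_{j,l}$, then
\begin{equation}
 y_i(t)=\sum_{k\ge0}\eps^k\sum_{j,l}(J^k)_{ij}\,\Phi_k(t-t_{j,l}).
 \label{sup}
\end{equation}

The first zero of $\Psi_0$ is $T=(\pi-\arctan(\Omega/\gamma))/\Omega$.
Direct integration gives
\begin{equation}
 \Psi_0(T+\xi)=-\eps A\,\phi(\xi)\quad(\xi\ge-T),\qquad
 A=\frac{\sqrt\kappa\,q}{\eps},\quad q=e^{-\gamma T}.
 \label{over}
\end{equation}
The last condition in (\ref{par}) says
$\delta<e^{-\pi\gamma/\Omega}/\eps<2\delta$. It implies $T\sim\ln b$,
$\Omega\sim\pi/\ln b$, $\gamma=1-o(1)<1$, and
$q=e^{1+o(1)}e^{-\pi\gamma/\Omega}$. Hence
\begin{equation}
 2\delta\le A\le6\delta,\qquad \delta\eps\le q\le\eps .
 \label{Aq}
\end{equation}

From $|G_0(s)|\le se^{-\gamma s}$ we obtain
\begin{equation}
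 |G_k(s)|\le\frac{s^{2k+1}e^{-\gamma s}}{(2k+1)!}\qquad(s\ge0),
 \label{env}
\end{equation}
and consequently, for all real $s$,
\begin{equation}
 |G_k(s)|\le C^{k+1}e^{-|s|/2},\quad
 |\Psi_k(s)|\le C^{k+1}e^{-s/2},\quad
 |\Phi_k(s)|\le C^{k+1}e^{s/2}.
 \label{kb}
\end{equation}
For $b\to\infty$, $R'(s)$ tends to $s^3e^{-s}/6$ and $R$ tends to the
integral of this function, both uniformly on $s\ge0$. Also
$\phi'(\xi)\to(1-\xi)e^{-\xi}$ uniformly on bounded sets. In particular,
\begin{equation}
 R(s)=\frac{s^4}{24}(1+O(\delta)),\quad R'(s)=\frac{s^3}6(1+O(\delta))
 \qquad(\delta\le s\le4\delta).
 \label{Rs}
\end{equation}
Moreover $R$ increases strictly on $[0,T]$, and $R(4)>0.56$.

\subsection{Equations for the hopping times}

The prescribed hops are the pairs $(i,m)$ with $1\le m\le u_i$, and
$t_{1,1}=0$. For $3\le p\le N$ we call the hop $(p-1,1)$
\emph{exceptional}. The remaining hops other than $(1,1)$ are
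\emph{regular}. Put
\[
 U_{i,m}=t_{i,m}-t_{i,m-1}-T\quad(m\ge2),\qquad
 D_{i,m}=t_{i,m}-t_{i-1,m}\quad(i>m).
\]
The distances of a hop from the right boundary and from the nearer boundary
of its wave are
\[
 r(i,m)=\min(p-i-m,\,N-i),\qquad d(i,m)=\min(i-m,\,r(i,m)).
\]

The distance of particle $i$ from its $m$th cusp is
$Y_{i,m}(t)=w_i^0+m-1-y_i(t)$. Insert $\Phi_k=\kappa^{k+1}-\Psi_k$ into
(\ref{sup}) for the hops with $l<m$. With
$\sigma^{(m)}=\sigma-\Delta\min(u,m-1)$ this gives
\begin{equation}
 \frac{Y_{i,m}(t)}\eps=\sum_{k\ge0}\eps^{k-1}\sum_j(J^k)_{ij}
 \Big(\eps\kappa^{k+1}\sigma_j^{(m)}+\sum_{l<m}\Psi_k(t-t_{j,l})
 -\sum_{l\ge m}\Phi_k(t-t_{j,l})\Big).
 \label{Y}
\end{equation}
For $m\ge2$, $\sigma^{(m)}-\sigma$ is $+1$ at the sites $m-1$ and $p-m+1$
and $-1$ at $p$, as far as these sites exist. Elsewhere it vanishes.

We separate the leading terms at $t=t_{i,m}$:
\begin{equation}
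 Y_{i,m}(t_{i,m})/\eps=\theta_{i,m}-A\phi(U_{i,m})-R(D_{i,m})
 +\tilde Z_{i,m}.
 \label{Zt}
\end{equation}
Here $\theta_{i,m}=\theta+\alpha\,[i=N]$ for regular hops, and
$\theta_{p-1,1}=\theta+\eps\kappa^2\sigma_p$ for the exceptional one. We
agree that $\phi(U_{i,1})=0$ and $R(D_{m,m})=0$. Equation (\ref{Zt})
defines the remainder $\tilde Z$ as a function of all hopping times.

We first replace $\tilde Z$ by given numbers $Z$ and solve
\begin{equation}
 A\phi(U_{i,m})+R(D_{i,m})=\theta_{i,m}+Z_{i,m},\qquad (i,m)\ne(1,1).
 \label{red}
\end{equation}
Let $\mathcal Z$ be the compact convex set of all $Z$ with
\begin{equation}
 |Z_{i,m}|\le\delta^6,\qquad
 |Z_{i,m}-Z_{i-1,m}|\le\delta^{6+d(i,m)},
 \label{Zset}
\end{equation}
where the second condition is imposed if both hops are regular.

\begin{lemma}\label{l1}
For $Z\in\mathcal Z$, Eq.~\eqref{red} has a solution which depends
continuously on $Z$ and satisfies $|U_{i,m}|\le\delta^2$ and
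$2\delta\le D_{i,m}\le4$. There is a number $\tau$ such that all regular
hops with $i>m$ satisfy
\begin{equation}
 D_{i,m}\le3\delta,\qquad |D_{i,m}-\tau|\le\delta^{d(i,m)} .
 \label{Dtau}
\end{equation}
\end{lemma}

\begin{proof}
For $m=1$ the equations are solved by inverting $R$. By (\ref{Rs}),
$D_{i,1}\in[2\delta,3\delta]$ for regular hops. For the exceptional hop the
right-hand side is less than $R(4)$. This hop enters no other equation.

If there are regular hops, choose a regular $(i_*,1)$ with maximal $d$, and
define $\tau\in[2\delta,3\delta]$ by $R(\tau)=\theta+Z_{i_*,1}$. Put
$e_{i,m}=R(D_{i,m})-R(\tau)$. We show by induction that for regular hops
\begin{equation}
 |e_{i,m}|\le\beta^L_{i,m}+\beta^R_{i,m},\qquad
 \beta^L_{i,m}=3\delta^{4+i-m},\quad\beta^R_{i,m}=3\delta^{5+r(i,m)}.
 \label{bar}
\end{equation}

Between $i$ and $i_*$ the function $d(\cdot,1)$ is at least $d(i,1)$, and it
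takes each value at most twice. Summing (\ref{Zset}) gives
$|e_{i,1}|\le\delta^5[i=N]+3\delta^{6+d(i,1)}$, which implies (\ref{bar})
for $m=1$. On the diagonal, $|e_{m,m}|=R(\tau)\le\beta^L_{m,m}$.

For $m\ge2$ we proceed in the order of increasing $m$, and for fixed $m$ in
the order of increasing $i$. Let $U_{i,m}$ vary in $[-\delta^2,\delta^2]$.
If $i>m$, then
\begin{equation}
 D_{i,m}=D_{i,m-1}+U_{i,m}-U_{i-1,m}
 \label{comp}
\end{equation}
stays in $[\delta,4\delta]$. The left-hand side of (\ref{red}) increases
strictly with $U_{i,m}$. At the endpoints $|A\phi|\ge\delta^3$, whereas all
other terms are $O(\delta^4)$. So there is exactly one root in this
interval, and it is continuous in $Z$.

For $i>m$ subtract the equations for $(i,m)$ and $(i-1,m)$. By (\ref{comp})
and the mean value theorem,
\[
 A\phi(U_{i,m})-A\phi(U_{i-1,m})=\mu\,(e_{i,m}-e_{i,m-1}).
\]
Here $\mu$ is a quotient of values of $A\phi'$ and $R'$, so
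$\mu\ge c\,\delta^{-2}$. Therefore
\begin{equation}
 (\mu+1)\,e_{i,m}=\mu\,e_{i,m-1}+e_{i-1,m}+\alpha\,[i=N]+Z_{i,m}-Z_{i-1,m}.
 \label{avg}
\end{equation}
The two parts of the bound (\ref{bar}) satisfy
\begin{align*}
 \mu\beta^L_{i,m-1}+\beta^L_{i-1,m}
   &=(\mu\delta+\delta^{-1})\,\beta^L_{i,m}\le\mu\,\beta^L_{i,m},\\
 \mu\beta^R_{i,m-1}+\beta^R_{i-1,m}&\le(\mu+\delta)\,\beta^R_{i,m}.
\end{align*}
The last three terms of (\ref{avg}) are together bounded by
\[
 \delta^5[i=N]+\delta^{6+d(i,m)}\le\beta^L_{i,m}+(1-\delta)\beta^R_{i,m}.
\]
This proves (\ref{bar}) at $(i,m)$. For $i>m$ it gives
$|e_{i,m}|\le6\delta^5$, so $D_{i,m}\in[2\delta,3\delta]$, and the induction
can continue. It also gives $|e_{i,m}|\le6\delta^{4+d(i,m)}$, and
(\ref{Dtau}) follows from (\ref{Rs}).
\end{proof}

Any two hops can be joined by first changing the hop number and then moving
along the earlier of their two waves. Thus the times of Lemma~\ref{l1} obey
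\begin{equation}
 |t_{i,m}-t_{j,l}-(m-l)T|\le|m-l|+4|i-j|.
 \label{lag}
\end{equation}

\begin{lemma}\label{l2}
For the times of Lemma~\ref{l1}, the remainder $\tilde Z$ belongs to
$\mathcal Z$.
\end{lemma}

\begin{proof}
In (\ref{Y}) assign the \emph{order} $\varrho=k$ to the terms containing
$\sigma^{(m)}$. Assign the order $\varrho=k+|l-m|$ to the other terms. The
latter depend on a lag $t_{i,m}-t_{j,l}$ with $|j-i|\le k$.

We claim that, with $\eta=\eps^{1/7}$, the absolute values of the terms of
order $\varrho$ in $\tilde Z_{i,m}$ add up to at most
$\eta^{\max(\varrho,2)}$. The same holds for their derivatives with respect
to the lags, throughout the range allowed by (\ref{lag}).

For $\varrho\ge3$ use (\ref{kb}), (\ref{lag}), $\eps|\sigma_j^{(m)}|\le1$,
$\sum_j(J^k)_{ij}\le2^k$, and $e^{-T/2}\le\sqrt\eps$. They give the bound
$C^{\varrho+1}\eps^{\varrho/2-1}\le\eta^\varrho$.

For $\varrho\le2$, the terms left after the separation in (\ref{Zt}) are the
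following.
\begin{itemize}
\item The static terms, which are $O(\eps)$. Note that
$\sigma_i^{(m)}=\theta+\alpha[i=N]$, and that a neighboring
$\sigma_j^{(m)}$ is $O(1)$ unless $j=p$. The case $j=p$ occurs only for the
exceptional hop, where it has been separated.
\item The term with $k=0$, $l=m-2$, which is $O(\eps T)$ by (\ref{env}).
\item The terms with $k=1$, $l=m-1$, which are $O(\eps T^3)$ by (\ref{env}).
\item The terms with $k=2$, $l=m$, which are $O(\eps)$.
\end{itemize}
The derivatives have the same bounds. All other terms of order at most $2$
vanish because their lags are not positive. The claim follows, and with it
$|\tilde Z_{i,m}|\le C\eta^2\le\delta^6$.

Now compare the regular hops $(i,m)$ and $(i-1,m)$, and let $d=d(i,m)$.
For $|j-i|\le d-1$ we have $2\le j\le N-1$ and $\sigma_j^{(m)}=\theta$.
Therefore the terms of order $\varrho\le d-2$ in the two remainders
correspond one to one under $(j,l)\mapsto(j-1,l)$. Corresponding terms have
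equal coefficients, and the static ones cancel.

In the other pairs $(j,l)$ is regular with $d(j,l)\ge d-\varrho\ge2$. The two
lags differ by $D_{i,m}-D_{j,l}$, which is at most $2\delta^{d-\varrho}$ in
modulus by (\ref{Dtau}). Consequently
\[
 |\tilde Z_{i,m}-\tilde Z_{i-1,m}|\le
 2\sum_{0\le\varrho\le d-2}\eta^{\max(\varrho,2)}\delta^{d-\varrho}
 +2\sum_{\varrho\ge\max(d-1,0)}\eta^{\max(\varrho,2)}\le\delta^{6+d}
\]
as soon as $\eta\le\delta^{10}$.
\end{proof}

By the two lemmas, $Z\mapsto\tilde Z$ maps $\mathcal Z$ continuously into
itself. Brouwer's theorem yields a fixed point. For the corresponding times
$Y_{i,m}(t_{i,m})=0$ holds for every hop. We fix these times from now on.

\section{Absence of further hops}\label{s7}

We have to show that $0<w_i(t)<1$ except at the prescribed hops of particle
$i$. From (\ref{sup}),
\begin{equation}
 w_i(t)=w_i^0+(\nu-\Gamma\nu)_i+\sum_{k\ge0}\eps^k
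 \sum_{t_{j,l}\le t}(J^k)_{ij}\Psi_k(t-t_{j,l}).
 \label{wex}
\end{equation}
By (\ref{lag}), the hop numbers of neighbors never differ by more than one.
Hence $\nu-\Gamma\nu=-\eps\Gamma\Delta\nu=-\eps\Delta\nu+O(\eps^2)$. The
hops of one particle are at least $T-1$ apart, so the terms with $k\ge2$ add
up to $O(\eps^2)$ by (\ref{kb}). With sums over past hops only,
\begin{align}
 w_i&=w_i^0-\eps(\Delta\nu)_i+\sum_l\Psi_0(t-t_{i,l})
 +\eps\sum_{j,l}J_{ij}\Psi_1(t-t_{j,l})+O(\eps^2),\label{wap}\\
 \dot y_i&=\sum_lG_0(t-t_{i,l})
 +\eps\sum_{j,l}J_{ij}G_1(t-t_{j,l})+O(\eps^2).\label{vap}
\end{align}

\subsection{The stages of the motion}

\emph{Before the first hop.} Let $i\ge2$ and $\nu_i=0$. Among the neighbors
only the left one can have hopped, and only once. With $s=t-t_{i-1,1}$,
\[
 w_i=w_i^0-\eps R(s)+O(\eps^2),\qquad \dot y_i=\eps R'(s)+O(\eps^2).
\]
The $R$ terms are absent for $i>p$. Clearly $w_i<1$.

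For $i\ge p$ positivity follows from (\ref{wb}), because
$\sigma_p\ge1+\theta$ and $R\le1+o(1)$. For $i<p$ and $s\le\delta$ it follows
from $R(s)<\theta/2$. For $\delta\le s\le D_{i,1}$ we have $\dot y_i>0$. So
$w_i$ decreases strictly until it vanishes at $t_{i,1}$, and the cusp is
crossed with positive velocity.

\emph{Shortly after a hop.} Let $s=t-t_{i,m}\in(0,T-1/\delta]$.
Equations (\ref{wb}), (\ref{over}), and (\ref{wap}) give
$w_i=\Psi_0(s)+O(\eps)$. The function $\Psi_0$ decreases on $[0,T]$, and
$\Psi_0(T-1/\delta)\ge\eps e^{1/\delta}$. Thus $w_i>0$ if $\delta$ is small.

For $s\ge1$ we have $w_i\le\Psi_0(1)+O(\eps)<1$, since $\Psi_0(1)\to2/e$.
For $s\le1$, Eq.~(\ref{lin}) and $\Delta y=O(1)$ give
$\ddot y_i+2\gamma\dot y_i=w_i+O(\eps)>0$. The velocity at the hop is not
negative, by the preceding or the following stage. Hence $\dot y_i>0$ and
$w_i<1$ for $0<s\le1$.

\emph{During and after the overshoot.} Let $t=t_{i,m}+T+\xi$ with
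$\xi\ge-1/\delta$, up to the next hop of particle $i$ if there is one. The
hops of the neighbors with $l\le m$ lie at least $T-1/\delta-4$ in the past.
By (\ref{env}), Eqs.~(\ref{wap}) and (\ref{vap}) become
\begin{align}
 w_i/\eps&=w_i^0/\eps+h-A\phi(\xi)-\sum_jR(t-t_{j,m+1})
 +O_\delta(\eps T^3),\label{w2}\\
 \dot y_i/\eps&=A\phi'(\xi)+\sum_jR'(t-t_{j,m+1})+o(1).\label{v2}
\end{align}
Here $h=-(\Delta\min(u,m))_i$, and $j=i\pm1$ runs over the neighbors with
$u_j>m$. In particular $w_i=O_\delta(\eps)<1$.

If $m<u_i$, then $\xi\le U_{i,m+1}\le\delta^2$, so $\phi'(\xi)\ge1/2$ and
$\dot y_i>0$. Again $w_i$ decreases strictly to zero, and the next cusp is
crossed with positive velocity.

If $m=u_i$, then $h\ge1$ and at most one neighbor hops again. If none does,
(\ref{w2}) gives $w_i/\eps\ge1-6\delta-o(1)>0$. Otherwise put
$\zeta=t_{j,m+1}-t_{i,m}-T$. Then $|\zeta|\le5$ and
\begin{equation}
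 w_i/\eps\ge w_i^0/\eps+\Psi_1(\xi-\zeta)-A\phi(\xi)-O_\delta(\eps T^3).
 \label{last}
\end{equation}
We have $G_1\ge0$ on $[0,T]$. On $[0,T/2]$ we have
$G_1(s)\ge cs^3e^{-\gamma s}$, because $\sin\Omega s\ge2\Omega s/\pi$ there.
Also $\int_T^\infty|G_1|=O(\eps T^3)$. With $\xi_+=\max(\xi,0)$ it follows for
$\xi\le T/9$ that
\[
 \Psi_1(\xi-\zeta)\ge c\,(1+\xi_+)e^{-\gamma\xi_+}-O(\eps T^3),\qquad
 A\phi(\xi)\le6\delta\,\xi_+e^{-\gamma\xi_+}.
\]
For small $\delta$ the right-hand side of (\ref{last}) is then at least
$cq^{1/9}-O_\delta(\eps T^3)>0$. For $\xi\ge T/9$ it equals
$w_i^0/\eps+o(1)$, which is positive for $i\ge2$ by (\ref{wb}).

\subsection{The first particle}

One case is left: $i=1$ and $t\ge10T/9$. It needs a finer argument, because
$w_1^0=0$ and the first particle returns to a distance from the cusp which
is exponentially small in $P$.

\begin{lemma}\label{l3}
$w_1(t)>0$ for $t\ge10T/9$.
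\end{lemma}

\begin{proof}
We use the exact formula (\ref{wex}) and put
\[
 x=t/T,\qquad K=\lfloor0.9x\rfloor\ge1,\qquad\text{so that}\quad
 \tfrac{10}9K\le x\le1+\tfrac{11}9K .
\]

\emph{The static part.} For $j\ge2$ the entries $\Gamma_{1j}$ satisfy
$(1+2\eps)\Gamma_{1j}=\eps(\Gamma_{1,j-1}+\Gamma_{1,j+1})$, where
$\Gamma_{1,N+1}$ is read as $\Gamma_{1N}$. So they form a convex sequence
with zero slope at the right end, and they decrease with $j$. Since
$\nu\le u$ and $\nu_1=u_1$,
\begin{equation}
 (\nu-\Gamma\nu)_1\ge-\eps(\Gamma\Delta u)_1\ge\eps\Gamma_{1P}
 \ge(\kappa\eps)^P\ge(q/2)^P .
 \label{st}
\end{equation}

\emph{The sign of $G_k$.} Let $j_{k,1}<j_{k,2}<\dots$ be the positive zeros
of the Bessel function of order $k+1/2$. Inverting the Laplace transform of
$G_k$ and using the product formula for this function \cite{watson} gives
\[
 G_k(s)=\frac{s^{2k+1}e^{-\gamma s}}{(2k+1)!}
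 \prod_{n\ge1}\Big(1-\frac{\Omega^2s^2}{j_{k,n}^2}\Big),\qquad
 \sum_{n\ge1}j_{k,n}^{-2}=\frac1{4k+6}.
\]
We have $j_{k,1}\ge\pi+k$. For $k=1,2$ this follows from the values
$4.49\ldots$ and $5.76\ldots$. For $k\ge3$ it follows from the bound
$j_{k,1}>k+\frac12+1.855\,(k+\frac12)^{1/3}$ of Qu and Wong \cite{qw}.

Put $s_k=(1+0.3k)T$. Since $\Omega T<\pi$, we have $G_0\ge0$ on $[0,s_0]$,
and $\Omega s_k\le0.99\,(\pi+k)$ for $k\ge1$. Using $1-z\ge e^{-Cz}$ for
$0\le z\le0.99^2$ we get
\begin{equation}
 G_k(s)\ge c^k\,\frac{s^{2k+1}e^{-\gamma s}}{(2k+1)!}\qquad
 (0\le s\le s_k,\ k\ge1).
 \label{low}
\end{equation}
Split each $\Psi_k(s)$ into the integral of $G_k$ from $s$ to
$s'=\max(s,s_k)$, which is not negative, and the \emph{tail} from $s'$ to
infinity. By (\ref{env}) and $s^{2k+1}/(2k+1)!\le T^{2k+1}e^{s/T}$, the tail
is at most $2T^{2k+1}(eq)^{s'/T}$ in modulus.

\emph{The tails.} The terms with a given $k$ involve only hops with
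$l\le j\le k+1$. For these $t_{j,l}\le k(T+5)$ by (\ref{lag}), and their total
weight is at most $(k+1)(2\eps)^k$. Use $\eps\le q/\delta$ and
$q^{-5k/T}\le e^{5k}$. The tails with this $k$ then add up to at most
\[
 C_\delta^{k+1}\,T^{2k+1}\,(eq)^{\max(x,\,1+1.3k)} .
\]
For $k>0.97K$ we have $1+1.3k\ge x+0.03k$. The sum over these $k$ is
therefore at most $(eq)^x$ for large $b$. Since $e^x\le e^{3K}$, all tails
together are bounded by
\begin{equation}
 C_\delta^K\,T^{1.94K+1}\,q^x .
 \label{bad}
\end{equation}

\emph{A dominating positive term.} If $K\ge P$, the static part is at least
$(q/2)^K$ by (\ref{st}). This exceeds (\ref{bad}), because
$q^x\le q^Kq^{K/9}$.

If $K<P$, the hop $(K+1,K+1)$ exists. It contributes to (\ref{wex}) with
$k=K$ and $(J^K)_{1,K+1}=1$. By (\ref{lag}) its lag $s$ satisfies
$|s-(x-K)T|\le5K$. For large $T$ this implies $s\ge KT/10$ and
$s+1\le s_K$. By (\ref{low}) and $(2K+1)!\le(3K)^{2K+1}$, the nonnegative part
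of this term is at least
\[
 \eps^K\int_s^{s+1}G_K\ge q^Kc^K\,(T/30)^{2K+1}\,q^{x-K}e^{-6K}
 \ge c^K\,T^{2K+1}q^x ,
\]
where $c$ has been decreased in the last step. The ratio of this bound to
(\ref{bad}) is $(cT^{0.06}/C_\delta)^K$. It exceeds one for all $K\ge1$ once
$b$ is large.
\end{proof}

We have shown that (\ref{sup}) solves Eq.~(\ref{eqm}). The equation is
linear between crossings, and every crossing after $t=0$ has positive
velocity. Hence it is the only solution of the relaxing step.

After the last hop $y$ converges to $\Gamma u$. In the limit $w_1>0$ by
(\ref{st}). The new hole numbers are not negative, so $w_i>0$ for $i\ge2$ by
Sec.~\ref{s2}. Finally $w^\infty=w^0+O(\eps)<1$. This proves the proposition
and completes the proof of the theorem.

\section{Conclusion}\label{s8}

The exponents $1$ and $1/2$, the $1/f$ noise, the $N^3$ law, and the
selection of the propagation threshold were observed numerically in
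Ref.~\cite{e94}. In the region (\ref{par}) they are exact consequences of the
equations of motion. No parameter has to be adjusted as $N$ grows. The
avalanches of a chain with local forces obey a nonlocal halving rule, similar
in effect to the automaton of Ref.~\cite{e97}, but here the rule is derived
and not assumed.

The result has three limitations. First, the region (\ref{par}) is narrow,
and the constant $b_0$ supplied by the proof is very large. It is not claimed
to contain the values simulated in Ref.~\cite{e94}. The attractor found here
is periodic, whereas the sequence of avalanches at those values is erratic.
For that regime the power laws remain unproved.

Second, the limit of infinitely slow driving is taken before
$N\to\infty$. This order matters, because after an avalanche of length $L$
the next one is triggered by a shift of $x_0$ which is exponentially small in
$L$. At a fixed pulling speed large avalanches would overlap with their
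successors.

Third, initial states with $f$ symbols outside the range $0,\dots,f_c$ have
not been treated, so we do not know whether the cycle attracts all
stationary states.

Two further questions suggest themselves. Does the halving rule survive for
a smooth potential? And does it give way to erratic behavior with the same
exponents when the overshoot is large enough to carry a particle past a hole?

\begin{thebibliography}{99}
\bibitem{btw} P. Bak, C. Tang, and K. Wiesenfeld, Phys. Rev. Lett.
\textbf{59}, 381 (1987).
\bibitem{e94} F.-J. Elmer, \emph{Avalanches in the weakly driven
Frenkel-Kontorova model}, Phys. Rev. E \textbf{50}, 4470 (1994);
arXiv:chao-dyn/9409006.
\bibitem{e97} F.-J. Elmer, \emph{Self-organized criticality with complex
scaling exponents in the train model}, Phys. Rev. E \textbf{56}, R6225
(1997); arXiv:adap-org/9710002.
\bibitem{train} M. de Sousa Vieira, Phys. Rev. A \textbf{46}, 6288 (1992).
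\bibitem{km} D. C. Kaspar and M. Mungan, \emph{Subthreshold behavior and
avalanches in an exactly solvable charge density wave system},
arXiv:1304.2845.
\bibitem{arw} C. Hoffman, T. Johnson, M. Junge, and J. Meisel,
\emph{Activated random walk exhibits self-organized criticality},
arXiv:2605.00207.
\bibitem{sf} J. M. Schwarz and D. S. Fisher, \emph{Depinning with dynamic
stress overshoots: A hybrid of critical and pseudohysteretic behavior},
arXiv:cond-mat/0204623.
\bibitem{ikp} E. V. Ivashkevich, D. V. Ktitarev, and V. B. Priezzhev,
Physica A \textbf{209}, 347 (1994).
\bibitem{voss} R. F. Voss, as described by M. Gardner, Sci. Am.
\textbf{238}(4), 16 (1978).
\bibitem{mtz} S. Maslov, C. Tang, and Y.-C. Zhang, Phys. Rev. Lett.
\textbf{83}, 2449 (1999).
\bibitem{ac} W. Atkinson and N. Cabrera, Phys. Rev. \textbf{138}, A763
(1965).
\bibitem{watson} G. N. Watson, \emph{A Treatise on the Theory of Bessel
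Functions}, 2nd ed. (Cambridge University Press, 1944), Chaps. XIII and XV.
\bibitem{qw} C. K. Qu and R. Wong, Trans. Amer. Math. Soc. \textbf{351},
2833 (1999).
\end{thebibliography}
\end{document}
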